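# Compiling quantum term rewrite systems: unrestricted recursion and the dependence on rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chardonnet, Hainry, Péchoux and Vinet compile simply recursive quantum term rewrite systems of rank $r$ and reduction time $T$ to circuits of size $O(T^{r+1})$. For efficiently computable amplitudes, we lower the exponent to $r/3+3$ and show that the coefficient $1/3$ is optimal relative to an oracle. We also remove the restriction on recursion: every program of their circuit fragment with polynomial runtime complexity has uniform polynomial-size circuits. When a quantum branching costs the maximum of its branches, the size is $\tilde O(T^3)$ for arbitrary recursion and $\tilde O(T^2)$ for simple recursion, whatever the rank.

## 1. Introduction

### Previous results

Quantum term rewrite systems and their circuit fragment $\mathtt{QTRSCirc}$ were introduced in [1]. A program is *simply recursive* if it has no mutual recursion and its quantum branches share at most one recursive call. Its *rank* $r$ is the height of its main symbol in the call graph, ignoring self-loops.

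The main theorem of [1, §3.3] gives circuits of size $O(T^{r+1})$ for simply recursive programs of this fragment that terminate in $T$ steps. The authors deduce that the polynomial-time simply recursive programs characterize FBQP.

Their proof merges identical calls made in different branches. This technique comes from [3,4] and is also used in [2,5]. It gives linear size for restricted fragments of the imperative language FOQ [4,5]. It does not handle a multiplexor such as

$$
\mathtt{mux}(|b\rangle::l,x,z)\to |b\rangle::\mathtt{mux}(l,b::x,z)\quad(b=0,1),
\qquad \mathtt{mux}([\,],x,z)\to G(x,z),
$$

whose branches make exponentially many different calls. Zhang and Ying [6] allow general recursion, but they evaluate the control flow of all branches in advance and bound depth rather than size. To my knowledge, the bound of [1] has not been improved.

### New results

We use three measures of time.

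- The **reduction time** $\tau$ is the measure of [1]. It is the largest number of parallel rewrite steps taken by the main symbol on the inputs considered.
- The **branch time** $B$ adds the costs of consecutive calls and takes the maximum over quantum branches, as in [3–5]. Always $\tau\le B$, with equality when the branches of each call take the same time.
- A program has **polynomial runtime complexity** if, for every function symbol $g$ and basis input $v$, every rewrite path from $g(v)$ has length polynomial in $|v|$. This is the usual notion in term rewriting. The monotonic additive interpretations of [1, §4] certify it, since they decrease along every path.

The program is fixed, and $\tilde O$ hides powers of $\log(T/\varepsilon)$. Section 2 states three conventions on programs, including efficient approximability of amplitudes.

**Theorem 1.** Let a program in $\mathtt{QTRSCirc}$ have rank $r$, let $w$ be an input shape of size $n$, and let $T\ge n$. Its isometry on inputs of shape $w$ can be implemented with error $\varepsilon$ by Clifford+T circuits of the following sizes.

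| | Recursion | Hypothesis | Size | Bound in [1] |
|---|---|---|---|---|
| (a) | simple | $\tau\le T$ | $\tilde O(T^{r/3+3})$ | $O(T^{r+1})$ |
| (b) | simple | $B\le T$ | $\tilde O(T^2)$ | $O(T^{r+1})$ |
| (c) | arbitrary | $B\le T$ | $\tilde O(T^3)$ | none |
| (d) | arbitrary | polynomial runtime complexity | $\mathrm{poly}(n,\log(1/\varepsilon))$ | none |

The circuits can be generated in time polynomial in these bounds. The programs in (d) compute exactly FBQP.

Here error is measured in operator norm, up to a global phase, with ancillas returned to zero.

**Theorem 2.**

1. Theorem 1(a) holds relative to every oracle. Conversely, there is an absolute constant $C$ with the following property. For every $k\ge1$ there are an oracle and a simply recursive program in $\mathtt{QTRSCirc}$, of rank at most $3k+C$ and reduction time $O(n)$, that requires circuits of size $\Omega(n^k/\log n)$, even non-uniformly.
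2. If every program in $\mathtt{QTRSCirc}$ with polynomial reduction time has uniform polynomial-size circuits, then $\mathrm{UP}\subseteq\mathrm{BQP}$.

Thus, for reduction time, the optimal relativizing exponent is $r/3+O(1)$. Also, the hypothesis of (d) cannot be weakened to a bound on the main symbol alone unless $\mathrm{UP}\subseteq\mathrm{BQP}$.

Part (a) improves on [1] for every $r\ge4$. I obtain no improvement in terms of $\tau$ for $r\le3$, and I do not know whether the exponents in (b) and (c) are optimal.

Instead of merging calls, we run a reversible stack machine in superposition and erase its running time. The stack stores only control flow. The main cost is then to reconstruct the classical data from that control flow.

## 2. Programs and their calls

### Setting

Programs have finitely many symbols and rules. Types are built from qubits, numerals and the unit type by lists and pairs. A variable whose type contains qubits occurs exactly once in each summand of a right-hand side.

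A *basis term* is a ground term without sums or amplitudes. Its *shape*, called its structure in [1], is obtained by replacing $|0\rangle$ and $|1\rangle$ by $\bullet$. A shape therefore includes all classical data. The basis terms of shape $s$ span a space $\mathcal H_s$, whose qubits we order from left to right.

A reduction step is the linear map that rewrites the leftmost innermost redex of each basis term and fixes values. A *path* follows one basis term with nonzero coefficient at each step.

A *call* is a shape $c=g(s)$, where $s$ is the shape of a well-typed tuple of values. We use the following properties of $\mathtt{QTRSCirc}$.

- **Structure preservation.** Reduction terminates, and evaluating $c$ gives an isometry $U_c:\mathcal H_s\to\mathcal H_{\mathrm{out}(c)}$ for a single value shape $\mathrm{out}(c)$.
- **Two kinds of symbols.** A *gate symbol* has no function symbols in its right-hand sides. Every other symbol is a *control symbol*. The rules of a control symbol that apply to a given shape have the same left-hand side except for qubit constants, called the *controls*. Their right-hand sides retain the controls, unchanged, in a common context made of constructors.

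We adopt three conventions.

1. Isometry is required separately on each input shape. The examples of [1] need this reading: the lists $01$ and $001$ are orthogonal there, but their reversals are not.
2. The summands of a right-hand side of a control symbol differ only in qubit constants. The compilation proof in [1] treats the case of a single summand.
3. Every amplitude in a rule can be approximated within $2^{-b}$ in time polynomial in $b$ and the binary length of its arguments. This covers the amplitudes in the examples of [1], which states no computability condition for compilation.

Section 8 shows that the last two conventions cannot simply be dropped.

### Gates

**Lemma 3.** On a fixed shape, a gate symbol applies an isometry to $O(1)$ qubits and permutes $O(1)$ blocks of qubits.

*Proof.* In the input shape, replace by variables $x_1,\dots,x_d$ the outermost subterms of quantum list type that lie deeper than all patterns. There are $O(1)$ variables and $O(1)$ remaining qubits.

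Each assignment of these qubits selects one rule, whatever the $x_i$ are. After collecting equal summands, its result is a combination of distinct terms $u$ with nonzero coefficients. Each $u$ contains each $x_i$ once. It suffices to show that all these terms, over all assignments, have the same shape, including the positions of the variables.

Substitute list shapes for $x_1,x_2,\dots$ in turn, each larger than every $u$ after the preceding substitutions. A subterm $e\ne x_i$ becomes larger than $x_i$ if it contains $x_i$ or a later variable, and smaller otherwise. So distinct terms remain distinct, and distinct shapes remain distinct. Nothing cancels, and structure preservation forces all the shapes to agree. ∎

### The call tree

A call $c$ has one *branch* $j$ for each assignment of its controls. A gate call has no controls and one branch.

Let $\sigma_{j,0}$ be the shape obtained by one step in branch $j$. Repeatedly replace its leftmost innermost call by that call's output shape. This gives shapes $\sigma_{j,0},\dots,\sigma_{j,m_j}$ and *children* $c_{j,1},\dots,c_{j,m_j}$, where $m_j=O(1)$.

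Fix the root call $f(w)$. Write $U=U_{f(w)}$, and let $Q$ be the number of its output qubits.

**Lemma 4.** In each branch, the first step is an isometry and $\sigma_{j,m_j}=\mathrm{out}(c)$. The tree of descendants of the root is finite.

*Proof.* On inputs with controls $j$, the map $U_c$ is the first step followed by the isometries $U_{c_{j,k}}\otimes I$. Since $U_c$ is an isometry into $\mathcal H_{\mathrm{out}(c)}$, the first assertion follows. By induction on length, every path from $c$ to a value evaluates the children of one branch in order and ends in shape $\mathrm{out}(c)$.

Isometries cannot decrease the number of qubits. Hence every term obtained by descending into children has at most $Q$ qubits. Each pending call with controls keeps at least one qubit outside its children.

An infinite chain of children would therefore have a tail $c_0,c_1,\dots$ of calls with only one branch. A path from $c_i$ to a value would contain a strictly shorter one from $c_{i+1}$. So no such path exists, and $U_{c_0}=0$, a contradiction. ∎

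We can now define the branch time and its minimum counterpart:

$$
B(c)=1+\max_j\sum_k B(c_{j,k}),\qquad
\mu(c)=1+\min_j\sum_k\mu(c_{j,k}).
$$

In Theorem 1, $B=B(f(w))$.

### Storing shapes

We store shapes in a heap with one cell per distinct subterm. Each cell also stores its number of qubits and, for a numeral, its value.

If a value has $N$ distinct subterms, all its lists and numerals have length at most $N$. Induction on its type shows that its unfolded size is $N^{O(1)}$. Cells therefore need $O(\log N)$ bits.

A *heap operation* matches a call, builds one branch, substitutes a result, or performs $O(1)$ memory accesses. It adds $O(1)$ cells. On a heap of $O(T)$ cells, it takes $\tilde O(T)$ Boolean gates by scanning the heap, including the check for an existing equal cell.

For a gate call, we collect the $O(1)$ summands in Lemma 3 and approximate their coefficients. A largest coefficient has magnitude $\Omega(1)$, so it identifies the output shape.

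## 3. Erasing the running time

Paths of different lengths must interfere. The next lemma arranges this. It is a finite-time variant of the transducer construction of Belovs, Jeffery and Yolcu [7], combined with oblivious amplitude amplification [10]. Related high-precision constructions appear in [8,9].

Consider an isometry $W$ on a space with a basis of *configurations*. The *external* configurations are pairs $(h,v)$ with $h\in\mathbb Z$, where $v$ is a basis input for $h\le0$ and a basis output for $h\ge1$. For $h\ne0$, $W$ just increments $h$.

Assume that every walk from $h=0$ along nonzero entries of $W$ passes through internal configurations and reaches $h=1$ in boundedly many steps. Call such a walk a *run*. Let $V_\ell$ be the input-output matrix obtained by summing the weights of the runs of length $\ell$.

Given $L$, call a configuration *short* if it lies on a run of length at most $L$, or is external with $|h|\le8L$.

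**Lemma 5.** Suppose that $V_\ell=0$ for $\ell>L$, and that $U=\sum_\ell V_\ell$ is an isometry. Suppose a circuit of size and width at most $S$ implements $W$ with error $\eta$ on the span of the short configurations. Then a circuit of size $O(LS)$ implements $U$ with error $O(\sqrt{L\eta})$.

Longer runs may exist, provided their contributions cancel.

*Proof.* Choose a power of two $K$ with $L\le K<2L$, and let $0\le i<K$. For all large $N$,

$$
W^N|-i,\psi\rangle=\sum_{\ell\le L}|N-i-\ell+1\rangle\,V_\ell\psi. \tag{1}
$$

Since $W$ is an isometry, $W^t=(W^\dagger)^{N-t}W^N$. So a configuration with nonzero amplitude at time $t$ lies on a walk of length $N$ from $-i$ to one of the positions in (1). The run in that walk has length at most $L$. Consequently only short configurations occur up to time $2K$, and (1) already holds for $N=2K$.

Prepare the uniform superposition of the $K$ starting positions and apply $W^{2K}$. Then undo the preparation of the uniform superposition on positions $1,\dots,4K$. For each $\ell$, the final positions form an interval of length $K$ inside this range. The overlap is therefore

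$$
\frac{K}{\sqrt K\sqrt{4K}}=\frac12,
$$

independently of $\ell$.

Let $C$ be this circuit with the approximate steps. Let $\Pi$ and $\Pi'$ project onto the input and output spaces with zero ancillas. Then $M=\Pi'C\Pi$ satisfies $\|M-U/2\|\le2K\eta$. Direct expansion gives

$$
-\Pi'C(2\Pi-I)C^\dagger(2\Pi'-I)C\Pi=3M-4MM^\dagger M=U+O(L\eta).
$$

By unitarity, the component outside $\Pi'$ has norm $O(\sqrt{L\eta})$. ∎

## 4. The stack machine

Assume $n,\tau\le T$, and round $T$ up to a power of two. Some path reaches a value within $T$ steps, so $Q=O(T)$.

A *point* is either an external position $h$ or a nonempty stack

$$
(g_1,j_1,k_1)\cdots(g_d,j_d,k_d).
$$

Each frame gives a function symbol, a branch, and the number of finished children. It takes $O(1)$ bits.

The bottom frame belongs to the root call. Each later frame belongs to the next unfinished child of the frame below. The point thus determines the call $c$ of every frame. The *record* of a frame $(g,j,k)$ consists of $c$ and $\sigma_{j,0},\dots,\sigma_{j,k}$. Records are not stored in the point.

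The current term of the top frame has shape $\sigma_{j,k}$. The same holds for lower frames, with the pending child cut out. A *configuration* is a point together with values for the qubits of these terms, subject to one condition: the retained controls of every frame spell its branch $j$.

These qubits occupy a register of length $Q$. They are listed frame by frame, starting from the top, and followed by zeros.

Apart from the external increments, $W$ has two transitions.

- **Call.** If the top frame has an unfinished child, cut out the next one, rewrite it once, and push a frame $(g,j,0)$ for the result. At $h=0$, do this with the root.
- **Return.** Otherwise, pop the top frame, insert its value in the frame below, and increment that frame's counter. Popping the root leads to $h=1$.

Calls are isometric by Lemma 4. Returns are injective, since the popped branch $j$ can be read from the retained controls. Every point is the target of exactly one call, return or increment, where all branches of one call count together. Hence $W$ is an isometry.

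Runs of length $2m$ correspond, with equal weights, to rewrite paths that reach a value in exactly $m$ steps. Their lengths are bounded by Lemma 4. The matrix $V_{2m}$ is the change in the value part of the reduced term at step $m$, so it vanishes for $m>T$. Thus $\sum_\ell V_\ell=U$, and Lemma 5 applies with $L=2T$.

Call the point of a short configuration a *short point*. It has at most $T$ frames, and their records have $O(T)$ distinct subterms. Its finished children were evaluated in disjoint parts of a run with at most $T$ calls. Therefore

$$
\sum_{c\text{ a finished child of a frame}}\mu(c)\le T. \tag{2}
$$

**Proposition 6.** Suppose a bounded-error quantum circuit of size $D$ computes the records of the top two frames of every short point. Then $U$ has circuits of size $\tilde O(T(T+D))$.

*Proof.* From these records, $\tilde O(T)$ gates compute the following *instruction*, which depends only on the point.

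- It says whether the outgoing transition is a call. If so, it gives the symbol and the positions of the controls.
- If the incoming transition is a return, it gives the finished call's symbol, its numbers $m_j$, and the positions of its retained controls. These positions do not depend on $j$, because the constructor context and output shape do not.
- It gives the operation that the incoming transition performs on the data register.

By Lemma 3 and convention 2, the last operation consists of permutations and one gate on $O(1)$ qubits. Fresh qubits come from the end of the register. Instructions for external points are hard-wired using $w$ and $\mathrm{out}(f(w))$.

Take a majority vote on the instruction, copy it, and uncompute. With logarithmic overhead, this gives access to the instruction with any inverse-polynomial error on superpositions of short points [12].

One transition from $p$ to $p'$ now takes three stages.

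1. Use the instruction of $p$ and the data to write $p'$ in a blank register.
2. Use the instruction of $p'$ and the unchanged data to recompute and erase $p$. Swap the two point registers.
3. Apply the data operation in the instruction of $p'$.

Each stage uncomputes its instruction immediately after use.

A permutation given as a list costs $\tilde O(Q)$ gates. Sort the list with a sorting network, record the comparisons, apply the same swaps to the data, and unsort the list.

For the small gate, add a zero qubit and complete its isometry to a unitary of determinant one. The Solovay–Kitaev algorithm [14] computes an approximating word over a fixed finite gate set in polylogarithmic time. Include this word in the instruction and execute it with controlled gates.

A transition therefore costs $\tilde O(T+D)$. Apply Lemma 5 with $\eta$ a small multiple of $\varepsilon^2/T$, and finally approximate the fixed gate set by Clifford+T. ∎

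In each application below, the evaluator for shapes also lets the compiler find $\mathrm{out}(f(w))$ in classical polynomial time. All constructions are therefore uniform.

## 5. Arbitrary recursion

**Proof of Theorem 1(c).** By Lemma 4, we can compute $\mathrm{out}(c)$ by always taking the first branch. This uses $O(B(c))$ heap operations.

Given a point, process its frames from the bottom, evaluating their finished children in this way. By the definition of $B$, the branch times of these children sum to at most $B(f(w))\le T$. So $O(T)$ heap operations produce all records. Apply Proposition 6 with $D=\tilde O(T^2)$. ∎

**Proof of Theorem 1(d).** We can take $T=\mathrm{poly}(n)$. A short point has at most $T$ finished children. Each has $O(T)$ distinct subterms and hence unfolded size $T^{O(1)}$.

To find a child's output shape, set its input qubits to zero and follow one rewrite path, choosing a coefficient of largest approximate magnitude at each step. The path has polynomial length by hypothesis, and it ends in the correct shape by Lemma 4. So $D=\mathrm{poly}(n)$, and Proposition 6 applies. In particular, functions computed with bounded error by measuring output qubits are in FBQP.

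Conversely, take a polynomial-time uniform Clifford+T family whose gates act on adjacent wires. A classical tail-recursive symbol with a unary clock simulates the machine that prints the circuit. Addition and multiplication of numerals build the clock. Structural recursions on lists compute the input length, append ancillas, and apply the printed gates, treating invalid gates as the identity.

Only the elementary gate symbols inspect qubits, so the program belongs to $\mathtt{QTRSCirc}$. Every symbol runs in polynomial time on all its inputs. ∎

## 6. Simple recursion

In a simply recursive program, the right-hand sides for a call $c=g(s)$ contain at most one distinct term $g(\bar u)$ with head $g$. It may occur several times, and $\bar u$ does not contain $g$.

All children with symbol $g$ are therefore the same call, written $c^+$. All other children have smaller rank. A branch is *recursive* if it contains $g(\bar u)$. A stack splits into at most $r+1$ *blocks* of consecutive frames with the same symbol, of decreasing rank.

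### Proof of Theorem 1(b)

We cache records instead of recomputing them at every step. Two kinds of frames receive a cache, and a frame may be of both kinds.

- A frame with a non-recursive branch caches all records of that branch.
- The first frame of a block, with call $c$, caches all records of all recursive branches of $c_0=c,\ c_1=c_0^+,\ c_2=c_1^+,\dots$

The record of every frame is then in some cache on the stack.

Each cache takes $O(B(c))$ heap operations to build. This is immediate for the first kind. For the second, let $a_i$ be the largest total branch time of the lower-rank children of a recursive branch of $c_i$. Then

$$
B(c_i)\ge1+a_i+B(c_{i+1}).
$$

Compute the $c_i$ in order, evaluate the last one, and complete the recursive branches in reverse order. Level $i$ costs $O(1+a_i)$ operations, and the sum telescopes.

Modify the machine as follows. After pushing such a frame, it builds the cache, performing one heap operation per transition and logging overwritten values [11]. Before popping the frame, it undoes these operations, again one per transition. A flag distinguishes building, normal execution and undoing.

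The heap and log are determined by the point, the flag and the progress within the phase. We have therefore only subdivided transitions by steps of weight one. The new machine is still an isometry, and its runs still sum to $U$.

Cached calls of the same kind and rank are never nested. The branch times of pairwise non-nested calls in a run sum to at most $B(f(w))$, by induction on the call tree. Hence all runs have length $O((r+1)T)=O(T)$, and the heap and log have $\tilde O(T)$ bits.

The three stages of Proposition 6 now cost $\tilde O(T)$. Within a phase, successor and predecessor are found by doing or undoing one logged operation. Otherwise, the required records are read from the caches; a newly pushed frame's record takes $O(1)$ further heap operations. Lemma 5 gives size $\tilde O(T^2)$. ∎

### A quantum evaluator for shapes

For part (a), an arbitrary branch may be much slower than the actual computation. We only know from (2) that fast branches exist. We find them by Grover search.

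**Lemma 7.** For each fixed $\rho\ge0$ there is a deterministic procedure $E_\rho(c,t)$, defined for calls of rank at most $\rho$ and powers of two $t$, with the following properties.

1. It returns $\mathrm{out}(c)$ or fails, and it succeeds whenever $\mu(c)\le t$.
2. It adds $O(t)$ heap cells and runs in classical polynomial time.
3. If $t$ and the heap size are $O(T)$, its result is computed with any inverse-polynomial error by a quantum circuit of size $\tilde O(Tt^{1+\rho/2})$.

*Proof.* We use induction on $\rho$.

A *trial with budget $b$* evaluates a term containing $O(1)$ function symbols, all of rank below $\rho$, by applying $E_{\rho-1}(\cdot,b)$ to its calls in order. For $\rho=0$ there are no such calls, and the trial always succeeds.

*Doubling* on $O(1)$ alternative terms tries all of them with budgets $b=1,2,4,\dots$, until one succeeds. A round with budget $b$ is charged $b$. If all calls of some alternative have $\mu\le m$, where $m\ge1$, the total charge is less than $4m$.

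The procedure has three phases.

1. **Descend.** Starting from $c_0=c$, compute $c_{i+1}=c_i^+$ by doubling on its arguments $\bar u$. Stop when there is no recursive branch or the next round would take the total charge above $4t$.
2. **Search.** Among the $O(t)$ calls obtained, find the least $i$ for which a non-recursive branch of $c_i$ passes a trial with budget $t$. Keep only that trial's result, which is $\mathrm{out}(c_i)$. Fail if there is none.
3. **Ascend.** For $i'=i-1,\dots,0$, substitute $\mathrm{out}(c_{i'+1})$ for the recursive call in the recursive branches of $c_{i'}$. Obtain $\mathrm{out}(c_{i'})$ by doubling on these alternatives. Fail if this phase would be charged more than $4t$.

Any returned shape is correct by Lemma 4. Property 2 follows by induction, using exhaustive search in phase 2.

Suppose $\mu(c)\le t$. Follow branches attaining $\mu$ until a non-recursive one is used, at some level $i^*$. Let $\nu_i$ be one plus the sum of $\mu$ over the lower-rank children of the branch used at level $i$. Then $\sum_{i\le i^*}\nu_i\le t$.

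The calls in $\bar u$ are among these children, so the descent reaches $i^*$. The search finds some $i\le i^*$. Each ascent step at level $i'$ is charged less than $4\nu_{i'}$, so the ascent succeeds. This proves property 1.

For property 3, we must schedule adaptively chosen budgets in a fixed circuit. Use ticks $1,\dots,4t$. At tick $x$, provide one round of budget $b$ for every power of two $b$ dividing $x$. A round is ignored unless it is the one currently requested. A request of budget $b$ waits at most $b$ ticks, so this serves every sequence of total charge at most $4t$.

For $\rho=0$, the whole procedure uses $O(t)$ heap operations. For $\rho\ge1$, implement phase 2 by binary search and Grover search [13], using $\tilde O(\sqrt t)$ trials. The circuit sizes satisfy

$$
S_\rho(t)=\tilde O\Big(tT+\sqrt t\,S_{\rho-1}(t)
+\sum_{b=1,2,4,\dots,4t}\frac tb\,S_{\rho-1}(b)\Big)
=\tilde O(Tt^{1+\rho/2}).
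$$

Every subroutine computes a deterministic function. It can therefore be amplified and used coherently by computing, copying and uncomputing [12]. The nesting depth is constant, so this costs only polylogarithmic factors. ∎

### Proof of Theorem 1(a)

Choose $0\le\rho\le r$, and call a frame *high* if its rank exceeds $\rho$. High frames form the bottom part of the stack. We tabulate their records and compute the others with Lemma 7.

The *address* of a frame lists the blocks of the stack up to that frame. For each block, it gives the length and the triple $(g,j,k)$ of the last frame. The address is computed from the point in $\tilde O(T)$ gates.

The address determines the frame's record. Within a block the calls are $c,c^+,c^{++},\dots$, regardless of the branches taken, and the last triple determines the first call of the next block.

A high frame of a short point has an address with at most $r-\rho$ blocks, each of length at most $T$. There are $O(T^{r-\rho})$ such addresses.

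The compiler tries to follow each address using the classical procedure $E_r(\cdot,T)$. It stores the resulting record if all evaluations succeed and the record has $O(T)$ distinct subterms. By (2), this includes every address arising from a short point. The table is built in polynomial time, and a lookup costs $\tilde O(T^{r-\rho+1})$ gates.

Given a short point, look up its top two high frames, if present. Process the remaining frames in order, evaluating their finished children by doubling with $E_\rho$. Charge one for each frame. By (2), the total charge is $O(T)$, so the schedule of Lemma 7 has size

$$
\sum_{b=1,2,4,\dots,O(T)}\frac Tb\,\tilde O(Tb^{1+\rho/2})
=\tilde O(T^{2+\rho/2}).
$$

Proposition 6 now gives size

$$
\tilde O\big(T^{r-\rho+2}+T^{3+\rho/2}\big).
$$

For $\rho=\lfloor2r/3\rfloor$, both exponents are at most $r/3+3$. ∎

## 7. Proof of Theorem 2

We construct a fast program that erases a witness. Running its circuit backwards finds the witness. This use of inversion is familiar from in-place oracles [16].

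### Reading qubits into classical arguments

Let $F(x,e)$ be a symbol whose output shape does not depend on $x\in\mathbb N^d$. The argument $e$ may contain qubits. Write $x+1_i$ for $x$ with its $i$th coordinate incremented. For $1\le i\le d$, use the rules

$$
\begin{aligned}
\mathtt{rd}_i(|1\rangle,q::l,x,e)&\to(|1\rangle,J(\mathtt{rd}_i(q,l,x+1_i,e))),\\
\mathtt{rd}_i(|0\rangle,q::l,x,e)&\to(|0\rangle,J(\mathtt{rd}_{i+1}(q,l,x,e))),\\
\mathtt{rd}_i(q,[\,],x,e)&\to(q,([\,],F(x,e))),\\
\mathtt{rd}_{d+1}(q,l,x,e)&\to(q,(l,F(x,e))),\\
J((q,(l,z)))&\to(q::l,z),\\
\mathtt{Read}_F(q::l,e)&\to J(\mathtt{rd}_1(q,l,\bar0,e)),\\
\mathtt{Read}_F([\,],e)&\to([\,],F(\bar0,e)).
\end{aligned}
$$

On a basis list $l$, $\mathtt{Read}_F$ returns $(l,F(x,e))$ for a tuple $x$ determined by $l$. In particular, it decodes the string $1^{x_1}0\cdots1^{x_d}0$, padded with zeros, as $x$. Call this string the *code* of $x$.

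All these symbols are simply recursive gate or control symbols. They preserve structure by the assumption on $F$. They add $d+O(1)$ to the rank and $O(|l|+1)$ to the time.

### Erasing a witness

An oracle is a predicate on numerals, evaluated by programs in one rewrite step and by circuits with a query gate on binary arguments. We count a query gate by its number of wires. Treating a query as a heap operation shows that Theorem 1(a) relativizes.

Consider an oracle $R(n,y,x)$ for which each $y\in[0,n)^k$ has exactly one witness $x_y\in[0,n)^{2k}$, and which is false elsewhere. Define three symbols.

- $\mathtt{test}(x,(n,y))$ returns the qubit $|R(n,y,x)\rangle$.
- $\mathtt{wit}(x,(n,y))$ returns $x$ if $R(n,y,x)$ holds. Otherwise it searches exhaustively and returns the witness, or $\bar0$ if there is none.
- $\mathtt{xor}((X,x))$ XORs the code of $x$, padded or truncated, onto the qubit list $X$.

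Their ranks are bounded by an absolute constant, since a classical loop can be written as one tail-recursive symbol. The result of $\mathtt{wit}$ does not depend on $x$, so $\mathtt{Read}_{\mathtt{wit}}$ preserves structure.

The program is

$$
\begin{aligned}
f(n,Y,X)&\to\mathtt{Read}_G(Y,(n,X)),\\
G(y,(n,X))&\to H(\mathtt{Read}_{\mathtt{test}}(X,(n,y)),(n,y)),\\
H((X,|0\rangle),e)&\to(|0\rangle,X),\\
H((X,|1\rangle),e)&\to(|1\rangle,\mathtt{xor}(\mathtt{Read}_{\mathtt{wit}}(X,e))).
\end{aligned}
$$

The outer reader has $d=k$, and the inner readers have $d=2k$. The output shape of $G$ does not depend on $y$. So this is a simply recursive program in $\mathtt{QTRSCirc}$ of rank $3k+O(1)$.

Starting from $f$, the symbol $\mathtt{wit}$ is called only with a correct witness. The exhaustive search is never executed, and the reduction time is linear on all inputs.

Take $|Y|=kn$ and $|X|=2kn$, so that the input size is $\Theta(n)$. The program maps

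$$
|\mathrm{code}(y)\rangle|\mathrm{code}(x_y)\rangle
\longmapsto|\mathrm{code}(y)\rangle|1\rangle|0\cdots0\rangle. \tag{3}
$$

If a circuit achieves squared overlap at least $2/3$ with the correct output, as required in [1], its inverse finds $x_y$ from $y$ with probability at least $2/3$.

### The oracle lower bound

Put $M=n^k$ and $N=n^{2k}$. Finding a unique marked item among $N$ requires $\Omega(\sqrt N)$ queries [12]. The strong direct product theorem [15, Theorem 1.1, with $\delta=3/4$] therefore gives a constant $\alpha>0$ with the following property: an algorithm solving $M$ such instances with at most $\alpha M\sqrt N$ queries has worst-case success probability at most $(3/4)^{M/2}$. Randomly permuting each instance gives the same bound for uniformly random instances.

Choose all witnesses independently and uniformly. Fix $n$, and condition on the oracle's values at all other $n$. Let $S=\beta n^k/\log n$, with $\beta>0$ a sufficiently small constant.

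Take a fixed circuit of size at most $S$. Run its inverse $O(\log M)$ times for each $y$, and take majorities. Whenever the circuit implements (3), this finds all $M$ witnesses with probability at least $1/2$. It uses $O(MS\log M)\le\alpha M\sqrt N$ queries. So the fixed circuit is correct for at most a fraction $2(3/4)^{M/2}$ of the witness tables.

There are $2^{O(S\log n)}=2^{O(\beta M)}$ circuits of size at most $S$. The probability that any of them is correct is thus $2^{-\Omega(n^k)}$. By the Borel–Cantelli lemma, almost every oracle admits no such circuit for all large $n$. This proves part 1.

### The consequence for UP

Let $R(y,x)$ be the polynomial-time verifier of a UP language, rejecting ill-formed arguments. Use the same program, but make each reader collect a bit string with the rules

$$
\begin{aligned}
\mathtt{rd}(|b\rangle,q::l,x,e)&\to(|b\rangle,J(\mathtt{rd}(q,l,b::x,e))),\\
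\mathtt{rd}(|b\rangle,[\,],x,e)&\to(|b\rangle,([\,],F(b::x,e))),
\end{aligned}
$$

for $b=0,1$, starting from $x=[\,]$. The code of a string is now its reversal.

The program is no longer simply recursive. It is still in $\mathtt{QTRSCirc}$, has polynomial reduction time, and satisfies (3) whenever $y$ has a witness. Given uniform polynomial-size circuits, run the inverse circuit and verify its output. This decides the language in BQP, proving part 2. ∎

## 8. The conventions on sums and amplitudes

These two observations are not used in the proofs above.

**Sums.** Read literally, the definition of a control symbol in [1] also permits sums of different function calls, a case its compilation proof does not treat. Such sums can invert permutations.

Let $\pi$ be a polynomial-time permutation of $\{0,1\}^n$. Let $F(0,y)$ prepare the uniform superposition of strings $x$, and add the rule

$$
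F(i+1,y)\to\tfrac1{\sqrt2}A_+(i,y,F(i,y))+\tfrac1{\sqrt2}A_-(i,y,F(i,y)).
$$

For $i<n$, put $p_i=2^{i-n}$ and choose $\theta_i\in[0,\pi/2]$ with $\cos2\theta_i=-p_i/(1-p_i)$. The isometry $A_\pm$ appends $|0\rangle$ if $\pi(x)=y$, and appends $\cos\theta_i|0\rangle\pm\sin\theta_i|1\rangle$ otherwise. For $i\ge n$, let $A_+$ append $|0\rangle$ and $A_-$ append $|1\rangle$.

Suppose the preimage of $y$ has probability $p_i$ in $F(i,y)$. The two summands are then orthogonal, because $p_i+(1-p_i)\cos2\theta_i=0$, and the preimage has probability $2p_i$ in their sum. Thus $F(n,y)$ returns $\pi^{-1}(y)$ with certainty. The program is simply recursive and runs in polynomial time, so compiling such sums efficiently would rule out quantum-secure one-way permutations.

**Amplitudes.** With arbitrary amplitude functions, take $F(x,q)\to a(x)\cdot q$, where $a(x)=\pm1$. Then $\mathtt{Read}_F$ applies an arbitrary table of $n^d$ signs in linear time and rank $d+O(1)$. Counting circuits gives a size lower bound of $\Omega(n^d/\log n)$ for small constant error. Some condition on amplitudes is therefore necessary for Theorem 1.
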